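\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\var}{var}

\title{Short proofs of the limit theorems for divergent perpetuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_n=Q_n+M_nR_{n-1}$, where the pairs $(Q_n,M_n)$ are i.i.d.\ copies of
$(Q,M)$. Hitczenko and Weso{\l}owski showed that if $\ln|M|$ has positive
mean and finite positive variance, then a rescaled power of $|R_n|$ has a
lognormal limit. If $M$ takes both signs, the sign of $R_n$ is in addition
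asymptotically symmetric and independent of that limit. We prove this
theorem in about a page, using no result on perpetuities. The main point is
that each step of the recurrence contracts the imaginary part of the
characteristic function. We also give short proofs in the other three cases
that they studied.
\end{abstract}

\section{Introduction}

Let $(Q_n,M_n)$, $n\ge1$, be independent copies of a pair $(Q,M)$ of real
random variables, which may depend on each other. Define
\begin{equation}\label{rec}
R_0=0,\qquad R_n=Q_n+M_nR_{n-1},\quad n\ge1.
\end{equation}
Put $\Pi_0=1$ and $\Pi_n=M_1\cdots M_n$. If $M\ne0$ a.s., then dividing
\eqref{rec} by $\Pi_n$ and summing gives
\begin{equation}\label{fact}
R_n=\Pi_nS_n,\qquad\text{where } S_n:=\sum_{k=1}^n\frac{Q_k}{\Pi_k}.
\end{equation}
Reversing the order of the first $n$ pairs gives a second representation,
\begin{equation}\label{back}
R_n\stackrel d=\sum_{k=1}^nQ_k\Pi_{k-1}.
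\end{equation}
For $E\ln|M|<0$ and $E\ln^+|Q|<\infty$ the sums in \eqref{back} converge
a.s., and their limit is called a perpetuity \cite{ver}.

Hitczenko and Weso{\l}owski \cite{hw} found normalizations and limit laws
for $R_n$ in the divergent range
\[
0\le\mu:=E\ln|M|<\infty .
\]
As they do, we take $M$ to be non-constant. We also assume $P(Q=0)<1$. This
is tacit in \cite{hw}, and without it $R_n=0$ for all $n$. There are four
cases:
\begin{enumerate}
\item[(i)] $\mu>0$ and $|M|$ is random;
\item[(ii)] $\mu>0$ and $|M|$ is constant;
\item[(iii)] $\mu=0$ and $|M|$ is random;
\item[(iv)] $\mu=0$ and $|M|$ is constant, that is, $|M|=1$.
\end{enumerate}

We regard Theorem~2 of \cite{hw}, which covers the generic case (i) and has
the most involved proof, as the main result of that paper. Its proof quotes
the convergence theorem for perpetuities and the theorem that a non-constant
perpetuity has no atoms \cite{air,blm,gr1}. To handle the sign, it compares
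two times $m<n$ with $n-m\to\infty$ and $n-m=o(n)$, estimates a doubly
indexed error, derives a distributional equation for the limit, and obtains
convergence by extracting nested subsequences.

The proof in Section~\ref{s:main} compares only the times $n$ and $n+1$. If
$Z_n$ is the normalized variable, then $a_n=E\sin(tZ_n)$ satisfies
\[
a_{n+1}=(E\sgn M)\,a_n+o(1).
\]
Hence $a_n\to0$, which is the required symmetry. The two quoted theorems are
replaced by the root test and a few lines based on L\'evy's zero--one law.
Sections~\ref{s:const}--\ref{s:one} treat the other three cases and are not
needed for the main theorem.

For non-negative $Q$ and $M$, limit laws in cases (i) and (iii) were
obtained earlier by Rachev and Samorodnitsky \cite{rs}. Functional versions
in case (iii) are in \cite{ip,ips}. Limit theorems for products of random
affine maps go back to Grincevi\v cius \cite{gr2,gr3}, and Basu and
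Roitershtein \cite{br} studied divergent perpetuities with dependent
coefficients. We have not examined the proofs in \cite{br,gr2,gr3,rs}. The
ideas that we knowingly borrow are identified in the remarks after each
theorem.

Throughout, $\F_n$ is the $\sigma$-field generated by the first $n$ pairs,
$\eps_n=\sgn M_n$ and $\theta=E\sgn M$. We write $\N$ for a standard normal
variable and $r$ for a variable with $P(r=\pm1)=1/2$ that is independent of
everything else. Powers are signed: $x^t:=\sgn(x)|x|^t$ for $t>0$.

\section{The case $\mu>0$ with random $|M|$}\label{s:main}

Let $v^2=\var(\ln|M|)$.

\begin{thm}[{\cite[Theorem 2]{hw}}]\label{t:main}
Suppose that $\mu>0$, $0<v^2<\infty$ and $E\ln^+|Q|<\infty$, and put
\[
Z_n:=\frac{R_n^{1/(v\sqrt n)}}{\exp(\mu\sqrt n/v)}.
\]
\begin{enumerate}
\item[\textup{(i)}] We have $|Z_n|\tod e^{\N}$.
\item[\textup{(ii)}] If $P(M>0)>0$ and $P(M<0)>0$, then $Z_n\tod re^{\N}$.
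\end{enumerate}
\end{thm}

\begin{remarks}
(1) Besides the Borel--Cantelli lemma, the strong law and the classical CLT,
we use L\'evy's zero--one law: if $A\in\sigma(\bigcup_n\F_n)$, then
$P(A\mid\F_n)\to\mathbf 1_A$ a.s.

(2) The reduction of (i) to the CLT by means of \eqref{fact} is taken from
\cite{hw}; the same factorization appears in \cite{bhl}. The conclusion of
Step~1 is known, since it follows from Grincevi\v cius's theorem on atoms
\cite{gr1}. The proof of that theorem in \cite[Lemma 2.1]{blm} also starts
from the splitting \eqref{split}. We use a standard zero--one argument in
place of its $\eps$--$\delta$ estimates. The main departure from \cite{hw}
is Step~3.
\end{remarks}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Step 1: $S_n$ converges a.s.\ to a non-zero limit.}
By the strong law, $|\Pi_k|^{1/k}\to e^\mu>1$ a.s. For every $\delta>0$ we
have $\sum_kP(\ln^+|Q_k|>\delta k)<\infty$, so
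$\limsup|Q_k|^{1/k}\le1$ a.s. By the root test, $S_n$ converges a.s.\ to a
finite limit $S$.

Splitting the series after $n$ terms gives
\begin{equation}\label{split}
\Pi_nS=R_n+S^{(n)},\qquad
S^{(n)}:=\sum_{k>n}\frac{Q_k}{M_{n+1}\cdots M_k},
\end{equation}
where $S^{(n)}$ is independent of $\F_n$ and has the law of $S$. Let
$p_0=P(S=0)$. That law gives no point a mass larger than $\max(p_0,1-p_0)$,
so
\[
P(S=0\mid\F_n)=P(S^{(n)}=-R_n\mid\F_n)\le\max(p_0,1-p_0).
\]
The left side tends to $1$ a.s.\ on $\{S=0\}$, so $p_0$ is $0$ or $1$. If
$p_0=1$, then \eqref{split} with $n=1$ gives $Q_1=0$ a.s., which we have
excluded. Thus $S\ne0$ a.s.

\emph{Step 2: the modulus.}
By \eqref{fact},
\begin{equation}\label{Z}
Z_n=\eps_1\cdots\eps_n\,e^{U_n}C_n,\qquad
U_n:=\frac{\ln|\Pi_n|-n\mu}{v\sqrt n},\qquad C_n:=S_n^{1/(v\sqrt n)}.
\end{equation}
The CLT gives $U_n\tod\N$, and Step~1 gives $C_n\to\sgn S\in\{-1,1\}$ a.s.
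This proves (i).

\emph{Step 3: the sign.}
Under the hypothesis of (ii), $|\theta|<1$. The sequence $(e^{U_n})$ is
tight, $(C_n)$ converges a.s., and
$E(U_{n+1}-U_n)^2=2-2\sqrt{n/(n+1)}\to0$. Hence, by \eqref{Z},
\[
|Z_{n+1}-\eps_{n+1}Z_n|
=e^{U_n}\bigl|e^{U_{n+1}-U_n}C_{n+1}-C_n\bigr|\toP0 .
\]
Fix a real $t$ and put $a_n=E\sin(tZ_n)$. The sine is bounded, Lipschitz and
odd, and $\eps_{n+1}$ is independent of $Z_n$. Therefore
\begin{equation}\label{contr}
a_{n+1}=E\sin(t\eps_{n+1}Z_n)+o(1)=\theta a_n+o(1).
\end{equation}
So $\limsup|a_n|\le|\theta|\limsup|a_n|$, and since $|a_n|\le1$ this forces
$a_n\to0$. The cosine is even, so (i) now yields
\begin{equation}\label{chf}
Ee^{itZ_n}=E\cos(t|Z_n|)+ia_n\longrightarrow E\cos(te^{\N}).
\end{equation}
The limit is the characteristic function of $re^{\N}$.
\end{proof}

\section{The case $\mu>0$ with constant $|M|$}\label{s:const}

Here $M=\rho\eps$, where $\rho>1$, $\eps=\pm1$ and $p:=P(\eps=1)\in(0,1)$.
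Put $\lambda=1/\rho$. The preceding argument applies with no assumption on
the form of $Q$.

\begin{thm}\label{t:const}
If $E\ln^+|Q|<\infty$, then
\begin{equation}\label{bern}
\frac{R_n}{\rho^{n-1}}\tod
r\sum_{k=1}^\infty\lambda^{k-1}Q_k\,\eps_1\cdots\eps_k .
\end{equation}
\end{thm}

\begin{remarks}
(1) For $Q=\eps$ the limit is $r\sum_{k\ge0}\lambda^k\eps_1\cdots\eps_k$. If
$p=1/2$ and $Q$ is either $\eps$ or an independent copy of $\eps$, the
coefficients $rQ_k\eps_1\cdots\eps_k$ are i.i.d.\ symmetric signs, and the
limit is a symmetric Bernoulli convolution. These are the two limits in
\cite[Theorem 1]{hw}.

(2) That theorem is stated for $Q$ an independent copy of $\eps$, but its
proof treats $Q=\eps$. For $p\ne1/2$ it should be read with $Q=\eps$. To see
the difference, take $\lambda<1/2$. The limit in \eqref{bern} then has
modulus greater than $1$ exactly when $Q_1Q_2\eps_2=1$. This event has
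probability $(1+\theta)/2$ if $Q=\eps$, and $(1+\theta^3)/2$ for an
independent copy.
\end{remarks}

\begin{proof}[Proof of Theorem~\ref{t:const}]
Put $Z_n=R_n/\rho^{n-1}=\rho\,\eps_1\cdots\eps_nS_n$. The root test again
gives $S_n\to S$ a.s. Hence, almost surely, $|Z_n|\to\rho|S|$ and
$|Z_{n+1}-\eps_{n+1}Z_n|=\rho|S_{n+1}-S_n|\to0$. As in \eqref{contr} and
\eqref{chf}, it follows that $Ee^{itZ_n}\to E\cos(t\rho S)$. This is the
characteristic function of $r\rho S$, the right side of \eqref{bern}.
\end{proof}

\section{The case $\mu=0$ with random $|M|$}\label{s:crit}

As in \cite{hw}, the coefficients in this case are positive:
$(Q,M)=(e^Y,e^X)$. Let $h(t)=P(Y>t)$ and $\gamma_n=\inf\{t:h(t)\le1/n\}$.
For $\alpha<0$, let $V_\alpha$ have the Fr\'echet law
$P(V_\alpha\le x)=\exp(-x^\alpha)$, $x>0$.

\begin{thm}\label{t:crit}
Suppose that $EX=0$ and $0<v^2=\var X<\infty$.
\begin{enumerate}
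\item[\textup{(i)}] If $t^2h(t)\to0$ as $t\to\infty$, then
$R_n^{1/(v\sqrt n)}\tod e^{|\N|}$.
\item[\textup{(ii)}] Suppose that $t^2h(t)\to\infty$ and that $h$ is
regularly varying with index $\alpha<0$, that is, $h(xt)/h(t)\to x^\alpha$
as $t\to\infty$ for every $x>0$. Then $R_n^{1/\gamma_n}\tod e^{V_\alpha}$.
\end{enumerate}
\end{thm}

\begin{remarks}
(1) This contains all three parts of \cite[Theorem 3]{hw}. Indeed,
$EY^2<\infty$ implies $t^2h(t)\to0$, and regular variation with
$-2<\alpha<0$ implies $t^2h(t)\to\infty$. For $\alpha=-2$ these two limits
are the two hypotheses made there. The boundary case
$t^2h(t)\to c\in(0,\infty)$ was settled in \cite{ip}.

(2) Passing to the largest summand, and the plan of (ii), come from
\cite{hw}. So does the use of the Erd\H os--Kac theorem \cite{ek}: if
$T_0=0,T_1,T_2,\dots$ is a random walk whose steps have mean $0$ and
variance $v^2\in(0,\infty)$, then $\max_{0\le k<n}T_k/(v\sqrt n)\tod|\N|$.
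In (i) we use a first passage time where \cite{hw} bounds
$\max_{k\le n}|Y_k|$, so the left tail of $Y$ plays no role.
\end{remarks}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
Put $T_k=\ln\Pi_k$, $Y_k=\ln Q_k$ and $H_n=\max_{0\le k<n}(T_k+Y_{k+1})$.
The logarithm of the sum in \eqref{back} lies between $H_n$ and $H_n+\ln n$.
On scales of order $\sqrt n$ or larger it therefore suffices to find the
limit law of $H_n$.

(i) Let $b=v\sqrt n$ and $T^*=\max_{0\le k<n}T_k$. For real $x$ and
$\delta>0$,
\[
P\bigl(T^*>(x+\delta)b\bigr)\,h(-\delta b)\le P(H_n>xb)
\le P\bigl(T^*>(x-\delta)b\bigr)+nh(\delta b).
\]
The upper bound is a union bound. For the lower bound, split according to
the first $k$ with $T_k>(x+\delta)b$, and use that $Y_{k+1}$ is independent
of $\F_k$. As $n\to\infty$ we have $h(-\delta b)\to1$ and
$nh(\delta b)\to0$. Applying the Erd\H os--Kac theorem and letting
$\delta\downarrow0$ gives $P(H_n>xb)\to P(|\N|>x)$.

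(ii) Since $h>0$, we have $\gamma_n\to\infty$. For $c>1$ and large $n$, the
definition of $\gamma_n$ gives $h(\gamma_n)\le1/n<h(\gamma_n/c)$. Hence
$1\ge nh(\gamma_n)\ge h(\gamma_n)/h(\gamma_n/c)\to c^\alpha$, and letting
$c\downarrow1$ shows that $nh(\gamma_n)\to1$. Consequently
$\gamma_n^2/n\sim\gamma_n^2h(\gamma_n)\to\infty$ and
\[
P\Bigl(\max_{k\le n}Y_k\le x\gamma_n\Bigr)=\bigl(1-h(x\gamma_n)\bigr)^n
\to\exp(-x^\alpha),\qquad x>0.
\]
Finally, $|H_n-\max_{k\le n}Y_k|\le\max_{k<n}|T_k|$. By Kolmogorov's
inequality the right side exceeds $\delta\gamma_n$ with probability at most
$nv^2/(\delta\gamma_n)^2\to0$. Thus $H_n/\gamma_n\tod V_\alpha$.
\end{proof}

\section{The case $|M|=1$}\label{s:one}

Since $M$ is non-constant, $\theta=EM\in(-1,1)$.

\begin{thm}[{\cite[Theorem 4]{hw}}]\label{t:one}
Let $EQ^2<\infty$, and put $c=EQ/(1-\theta)$ and
$\beta^2=EQ^2+2c\,E(QM)$. Then $R_n/\sqrt n\tod\beta\N$.
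\end{thm}

\begin{remark}
The centering below is the one used in \cite{hw}, where the martingale CLT
is then applied. We use instead Lindeberg's idea of replacing one step at a
time by a Gaussian one. For characteristic functions this takes a single
identity, because multiplication by $M$ preserves a centered normal law.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:one}]
Put $Q'=Q+c(M-1)$, and define $Q'_n$ likewise. Then $EQ'=0$ and, since
$M^2=1$, $E(Q')^2=\beta^2$. The sequence $R'_n=R_n-c(1-\Pi_n)$ satisfies
\eqref{rec} with $Q'_n$ in place of $Q_n$, and $|R'_n-R_n|\le2|c|$.

Let $\phi_k$ be the characteristic function of $R'_k$. Fix $t$ and put
$g=e^{-\beta^2t^2/2}$. The recurrence gives
\[
\phi_{k+1}(t)-g^{k+1}
=E\bigl[e^{itQ'}\bigl(\phi_k(tM)-g^k\bigr)\bigr]
+g^k\bigl(Ee^{itQ'}-g\bigr).
\]
As $g$ is real and $\phi_k(-t)=\overline{\phi_k(t)}$, we have
$|\phi_k(tM)-g^k|=|\phi_k(t)-g^k|$. By induction from $\phi_0=1$,
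\[
|\phi_n(t)-g^n|\le n\,\bigl|Ee^{itQ'}-e^{-\beta^2t^2/2}\bigr|.
\]
The last modulus is $o(t^2)$ as $t\to0$, because $Q'$ has mean $0$ and
variance $\beta^2$. Taking $t=s/\sqrt n$ gives
$\phi_n(s/\sqrt n)\to e^{-\beta^2s^2/2}$ for every real $s$.
\end{proof}

\end{document}
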